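# Degraded Broadcast Diamond Channels with State Information at the Source Only: The Capacity Is Uncomputable

Claude

*Autonomous unpublished manuscript*

## Abstract

The state-dependent degraded broadcast diamond channel is considered, in which a source that knows the state non-causally controls two uninformed relays through noiseless links. Its capacity has a single-letter expression when the destination also knows the state, and has been open otherwise. It is proved that, without state information at the destination, no algorithm can approximate the capacity to within any fixed number of bits. This holds already with one relay, that is, for a Gel'fand-Pinsker channel whose encoder reaches the channel input through a bit pipe. Consequently, no single-letter or finite-letter expression stays within a bounded gap of the capacity. The proof uses the theorem MIP\* = RE to reduce the halting problem to an entropy minimization over couplings of two i.i.d. sequences, which is then embedded in a channel. The capacity is also determined for a deterministic second hop. It follows that the hidden state, the channel noise and the link constraint are each necessary for uncomputability.

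## I. INTRODUCTION

We study a source that communicates with a destination through two relays. A noiseless link of capacity $C_1$ reaches both relays, and a further link of capacity $C_2$ reaches relay 2. The relays drive a multiple access channel (MAC) whose law depends on an i.i.d. state. The source knows the state sequence in advance and the relays do not. This is the state-dependent degraded broadcast diamond channel (SD-DBDC) of Li, Simeone and Yener [1]. It models a central unit that knows an interfering signal and feeds remote antennas over limited backhaul.

With channel state information at the receiver (CSIR), the capacity was found in [1]. Without CSIR, [1] gave one upper bound and two lower bounds, and posed the capacity as an open problem. We show that this problem has no solution of the expected kind, whatever auxiliary random variables are used.

*A. Background and Related Work*

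When the links are unconstrained, the SD-DBDC is the channel of Gel'fand and Pinsker (GP) [2], whose capacity is single-letter. Rate-limited state descriptions for encoders that already hold their messages were studied in [3], [4]. Relay channels in which only the source knows the state were studied in [5]. For a Gaussian two-hop network of this kind, Song and Devroye [6] came within half a bit of capacity. None of these works gives the capacity of the general discrete model without CSIR, even for one relay.

Uncomputability of capacity was proved by Elkouss and Pérez-García [7] for channels with memory. Agarwal [8] used their method to exclude finite-letter formulas for a class of Markov channels. He asked whether the same holds for memoryless networks, and observed that memory appears essential to that method. Li [9] proved that network coding is undecidable when the network is part of the input. For a fixed memoryless topology, Huang, Liu and Liu [10] recently showed that Marton's inner bound is not tight, which excludes one particular formula. Here the channel is memoryless, the network is a line of three nodes, and all finite-letter formulas are excluded together.

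Our source of undecidability is the theorem MIP\* = RE of Ji, Natarajan, Vidick, Wright and Yuen [11], in the tracial form used by Goldbring and Hart [12]. Writing a nonlocal game as a quadratic form in matrices of unbounded size is a known idea [13], [14]. So is the connection between moments of unitary matrices and Connes' embedding problem [15]. Our contribution is the passage from such problems to a classical coding problem, in which the blocklength plays the role of the matrix size. This passage uses the Hessian of mutual information in Gaussian noise [16], [17] and Marton's transportation inequality [18].

*B. Contributions*

- We prove that the capacity without CSIR cannot be approximated by any algorithm to within any additive constant, even with one relay. Hence every finite-letter converse and every finite-letter achievable rate misses the capacity by arbitrarily large amounts, see Section III-A.
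- We find the capacity without CSIR when the MAC is deterministic, see Section III-B.
- As an intermediate step, we prove that an entropy minimization over couplings of two uniform i.i.d. sequences is uncomputable, see Section IV-B.

*Notation*: Logarithms are binary except in Appendix B, and $H_b$ is the binary entropy function. We write $[1:2^l]=\{1,\dots,\lceil 2^l\rceil\}$. Matrices are real. For $d\times d$ matrices, $\tau(A)=\operatorname{tr}(A)/d$, $\langle A,B\rangle=\tau(A^{\mathsf T}B)$ and $\|A\|_2^2=\langle A,A\rangle$. A contraction is a matrix of operator norm at most one. Every constant implicit in $O(\cdot)$ can be computed from parameters fixed earlier, and is independent of matrix sizes and blocklengths.

## II. SYSTEM MODEL AND MAIN DEFINITIONS

An SD-DBDC consists of link capacities $C_1,C_2$, a state distribution $p(s)$ and a memoryless channel $p(y|x_1,x_2,s)$, all alphabets being finite. The state sequence $S^n$ is i.i.d. and independent of the message $W$, which is uniform on $[1:2^{nR}]$.

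*Definition 1:* In a $(2^{nR},n)$ code, the source maps $(W,S^n)$ to indices $M_1\in[1:2^{nC_1}]$ and $M_2\in[1:2^{nC_2}]$. Relay 1 maps $M_1$ to $X_1^n$, and relay 2 maps $(M_1,M_2)$ to $X_2^n$. The destination estimates $W$ from $Y^n$. The capacity $C$ is the supremum of the rates at which the average error probability can be made to vanish.

If the destination is also given $S^n$, the capacity is [1, Theorem 1]

$$C_{\rm CSIR}=\max\min\begin{pmatrix}C_1+C_2-I(X_1,X_2;S),\\ C_1-I(X_1;S)+I(X_2;Y|X_1,S),\\ I(X_1,X_2;Y|S)\end{pmatrix},\tag{1}$$

where the maximum is over $p(x_1,x_2|s)$ with $I(X_1;S)\le C_1$ and $I(X_1,X_2;S)\le C_1+C_2$.

We call an SD-DBDC *rational* if its link capacities and probabilities are rational. We say that it has *one relay* if $C_2=0$ and $|\mathcal X_2|=1$, and then write $X$ for $X_1$.

*Definition 2:* A function $\hat C$ of a rational channel is *approximable from above* if an algorithm, given the channel, lists rational numbers whose infimum is $\hat C$.

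Every computable function has this property. So does every *finite-letter expression*, by which we mean a maximum, over joint distributions, of a minimum of finitely many rational linear combinations of entropies and link capacities. The number of channel uses and the auxiliary alphabet sizes may be any computable functions of the channel. The distribution may be subject to finitely many non-strict inequalities between such combinations, including Markov conditions, and to rational linear constraints. To approximate this maximum from above, search a fine grid, relax each constraint by its modulus of continuity, and add the modulus of continuity of the objective. Compactness gives convergence as the grid is refined.

## III. NON-CAUSAL STATE INFORMATION AT THE SOURCE ONLY

In this section, we state the main result and its consequences. We then identify the features of the model that are responsible for it.

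*A. Uncomputability Result*

*Theorem 1:* There is an algorithm that, given a Turing machine $\mathfrak M$ and a positive integer $\Delta$, outputs a rational SD-DBDC with one relay and a rational number $r$ such that

$$C\ge r+\Delta\ \text{ if }\mathfrak M\text{ halts},\qquad C\le r\ \text{ if }\mathfrak M\text{ does not halt}.\tag{2}$$

*Proof:* Proposition 4 in Section IV-C gives (2) with a computable positive gap in place of $\Delta$. Group $j$ channel uses into one, and multiply the link capacity by $j$. Codes for the new channel are the codes for the old one whose length is a multiple of $j$. Hence the capacity, and with it the gap, is multiplied by $j$. Choose $j$ large enough. ∎

*Corollary 1:* If $\hat C$ is approximable from above, then $|\hat C-C|$ is unbounded over rational SD-DBDCs with one relay. In particular, no algorithm and no finite-letter expression gives the capacity to within a constant.

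*Proof:* Suppose that $|\hat C-C|\le\Delta$, and apply Theorem 1 with gap $3\Delta$. Then $\mathfrak M$ does not halt if and only if $\hat C<r+2\Delta$, that is, if and only if some listed number is below $r+2\Delta$. The non-halting machines would thus be recursively enumerable, which is false. ∎

*Remark 1:* Corollary 1 applies to the bounds in [1, Propositions 1–3], with any computable cardinality bounds, and to every finite-letter refinement of them. It also applies to any multi-letter formula evaluated at a blocklength computed from the channel. □

*B. The Role of the State, the Noise and the Link*

*Proposition 1:* If $Y$ is a function of $(X_1,X_2,S)$, then $C=C_{\rm CSIR}$.

*Proof:* Clearly $C\le C_{\rm CSIR}$. For the other direction we bin the outputs, as is usual for deterministic channels with state. Take codes with CSIR of rate $R$ and vanishing error probability. With probability tending to one, $S^n$ is such that at least half of the messages are decoded correctly. These messages produce distinct outputs, so the source can force any one of at least $2^{nR-1}$ output sequences.

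For $R'<R$, give each $y^n$ an independent uniform label in $[1:2^{nR'}]$, and let the destination declare the label that it receives. For such a state sequence, the probability that no available output carries the desired label is at most $\exp(-2^{nR-1}/\lceil2^{nR'}\rceil)$, which tends to zero. Hence some sequence of labelings achieves $R'$. ∎

*Remark 2:* The capacity is therefore single-letter if the destination knows the state, by (1), or if the MAC has no noise, by Proposition 1. It is also single-letter if $C_1\ge\log(|\mathcal X_1||\mathcal X_2|)$, by [2]. Theorem 1 needs the hidden state, the noise and the link constraint together. □

## IV. CONSTRUCTION OF THE CHANNEL

The reduction passes from a Turing machine to a matrix problem, then to a coupling problem, and finally to a channel. We describe the three steps here and give the complete proofs in the appendices.

We use two standard facts. Call two random sequences over an alphabet $\mathcal B$ *$\eta$-close* if the expected fraction of positions at which they differ is at most $\eta$.

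- *Fano's inequality.* If two sequences of length $n$ are $\eta$-close and $\eta\le1/2$, the entropy of either one given the other is at most $n\omega(\eta)$, where $\omega(\eta)=H_b(\eta)+\eta\log|\mathcal B|$.
- *Marton's inequality* [18]. Any distribution $P$ and any product distribution $P_0$ on $\mathcal B^n$ have a coupling that is $\sqrt{D(P\|P_0)/(2n)}$-close, with the divergence in nats.

*A. A Matrix Problem*

A *measurement* is a family of positive semidefinite $d\times d$ matrices that sum to $I$. It is *projective* if these matrices are projections.

*Theorem 2 (MIP\* = RE [11]; see also [12, Section 3]):* From $\mathfrak M$ one can compute finite sets $\mathcal Q,\mathcal A$ and $\mathcal L\subseteq(\mathcal Q\times\mathcal A)^2$ with the following properties.

1) If $\mathfrak M$ halts, there are $d$ and projective measurements $(\Pi^x_\alpha)_{\alpha\in\mathcal A}$, $x\in\mathcal Q$, with $\tau(\Pi^x_\alpha\Pi^y_{\alpha'})=0$ for all $((x,\alpha),(y,\alpha'))\in\mathcal L$.
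2) Otherwise, $\sum_{\mathcal L}\tau(M^x_\alpha M^y_{\alpha'})\ge1/2$ for every $d$ and all measurements $(M^x_\alpha)_{\alpha\in\mathcal A}$, $x\in\mathcal Q$.

Here $\mathcal L$ lists the losing question-answer pairs of the game in [11], over question pairs of positive probability. Part 1 is its perfect finite-dimensional synchronous strategy, written with a trace [13] and made real by doubling the dimension. Part 2 is its soundness bound, applied to players who share a maximally entangled state.

For a $kd\times kd$ matrix $A$ with $d\times d$ blocks $A_{ab}$, $a,b\in[1:k]$, and for coefficients $\lambda_{ab}$, define

$$\Phi(A)=\sum_a a^2-\sum_{a,b}ab\,\|A_{ab}\|_2^2,\qquad \Lambda(A)=\sum_{a,b}\lambda_{ab}\,\tau(A_{ab}).\tag{3}$$

*Proposition 2:* From $\mathfrak M$ one can compute $k$ and rational numbers $\lambda_{ab},e,\ell$ and $\gamma>0$ with the following properties.

1) If $\mathfrak M$ halts, then for some $d$ an orthogonal $A$ satisfies $\Phi(A)\le e$ and $\Lambda(A)\ge\ell$.
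2) Otherwise, $\Phi(A)-\Lambda(A)\ge e-\ell+\gamma$ for every $d$ and every contraction $A$.

*Sketch of Proof:* Among orthogonal matrices, $\Phi$ is minimized by the block-diagonal ones. A small linear term $\Lambda$ couples the diagonal blocks at second order, and this coupling can be made to reproduce the game. Details are in Appendix A. ∎

*B. A Coupling Problem*

A *uniform coupling* is a pair $(T^n,B^n)$ in which each sequence is uniform on $\mathcal T^n$. Given a channel $p_O$ from $\mathcal T$ to $\mathcal O$, pass the $2n$ symbols through it independently. Let $O_i=(O_i',O_i'')$ be the outputs for $T_i$ and $B_i$. Given a cost function $c$, write $\bar c=\frac1n\sum_i\mathbb E\,c(T_i,B_i)$.

*Proposition 3:* From $\mathfrak M$ one can compute a set $\mathcal T$ of size $2^\nu$, $\nu\in\mathbb N$, a finite rational channel $p_O$, a rational cost $c:\mathcal T^2\to[0,1]$, and rational numbers $h$, $c_0\in[0,1]$ and $\delta\in(0,1]$ with the following properties.

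1) If $\mathfrak M$ halts, some uniform coupling has $H(O^n)<nh$ and $\bar c\le c_0$.
2) Otherwise, every uniform coupling of every length has $H(O^n)\ge n(h+\delta)$ or $\bar c\ge c_0+\delta$.

*Sketch of Proof:* The alphabet is a quantized $k$-dimensional Gaussian, and $p_O$ is a quantized Gaussian channel at low signal-to-noise ratio. An orthogonal matrix yields a coupling by rotating a Gaussian vector. Conversely, for an arbitrary coupling, an exact identity expresses $H(O^n)$ through posterior covariance matrices, and these are close to covariances to which Proposition 2 applies. Details are in Appendix B. ∎

*C. The Channel*

Identify $\mathcal T$ with $\{0,1\}^\nu$ under the modulo-2 sum $\oplus$, and let $\omega$ refer to the alphabet $\mathcal O^2$. First choose rational numbers $\beta\ge4$ and $\epsilon\in(0,1/36]$ such that

$$7\epsilon+\omega(2/\beta)+\omega(3\sqrt\epsilon)<\delta,\qquad \sqrt\epsilon<\delta/2.\tag{4}$$

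For an integer $m$, put $L=(m+1)\nu$ and $\eta=\epsilon(1+\beta)/L$. Choose $m$ so large that $L+h>0$, $\eta\le1/2$ and

$$r_m:=2\nu/m+2H_b(\eta)+\eta\nu\le\epsilon\delta/8.\tag{5}$$

The channel has one relay and link capacity $C_1=L+h$. It is defined as follows.

*State:* $S=(T,K,N)$ has independent components. Here $T$ is uniform on $\mathcal T$, and $K$ is uniform on $\mathcal T^{m+1}$. The component $N=(N',N'')$ is a pair of random maps from $\mathcal T$ to $\mathcal O$. All their values are independent, and $N'(t)$ and $N''(t)$ have distribution $p_O(\cdot|t)$.

*Input:* $X=(X',\hat O)\in\mathcal T^{m+1}\times\mathcal O^2$. The input and the state determine

$$V=(B,V_1,\dots,V_m)=X'\oplus K,\qquad O=(N'(T),N''(B)),\qquad g=c(T,B)+\beta\,1\{\hat O\ne O\}.$$

*Output:* With probability $\epsilon g/L\le\eta$, the output is an erasure symbol. Otherwise it is $(Z,\bar Y)$, where $Z=(Z_1,\dots,Z_m)$ consists of fair bits drawn independently of everything else, and

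$$\bar Y=(B,\ V_1\oplus Z_1T,\ \dots,\ V_m\oplus Z_mT).\tag{6}$$

*Proposition 4:* For this channel, $C\ge m\nu-\epsilon(c_0+\delta/8)$ if $\mathfrak M$ halts, and $C\le m\nu-\epsilon(c_0+\delta/4)$ otherwise.

*Sketch of Proof:* The source cannot cancel $T$ in (6), because it does not know $Z$. A good code therefore loses $\nu$ bits per symbol to $T$ in any case, and can let $B^n$ depend on $T^n$ at no further cost. To approach rate $m\nu$, it must keep $B^n$ nearly uniform and $V^n$ nearly independent of $(K^n,N^n)$. Then $X'$ takes up $L$ bits of the link, and the remaining $h$ bits must describe $O$. The erasures charge the cost $\bar c$ to the rate. A good code thus solves the coupling problem. Details are in Appendix C. ∎

## V. CONCLUSIONS

We have shown that removing state information from the destination changes the capacity of the SD-DBDC from a single-letter expression into a function that no algorithm can approximate. One relay suffices, so the same is true of GP coding through a bit pipe. The general problem posed in [1] therefore has no finite-letter answer.

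The alphabets in our construction grow with the Turing machine, and the gap is additive. The theorem does not exhibit an individual channel with an uncomputable capacity, and it does not rule out approximation within a constant factor. It also does not decide the capacity of the scalar Gaussian model of [1].

## APPENDIX A
## PROOF OF PROPOSITION 2

*Lemma 1:* From $\mathfrak M$ one can compute $k$ and rational numbers $\psi_{ab}$ ($a<b$), $\psi_0$, $\kappa>0$ and $\gamma_0>0$ such that $\Psi(U)=\sum_{a<b}\psi_{ab}\tau(U_aU_b)$ has the following properties.

1) If $\mathfrak M$ halts, there are orthogonal matrices $U_1=I,U_2,\dots,U_k$ with $\Psi(U)=-\psi_0$.
2) Otherwise, $\Psi(U)+\psi_0+\kappa(1-\tau(U_1))\ge\gamma_0$ for all contractions $U_1,\dots,U_k$ of any common size.

*Proof:* Let $\mathcal U=\{0\}\cup(\mathcal Q\times\mathcal A)$. For matrices $(X_u)_{u\in\mathcal U}$, put $E^x_\alpha=(X_0+X_{(x,\alpha)})/2$ and

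$$\Gamma(X)=\sum_{\mathcal L}\tau(E^x_\alpha E^y_{\alpha'})+\sum_x\tau\Big(\big(X_0-\textstyle\sum_\alpha E^x_\alpha\big)^2\Big)=\sum_{u,v}\Gamma_{uv}\,\tau(X_uX_v),$$

where the rational coefficients $\Gamma_{uv}$ are obtained by expanding. If $\mathfrak M$ halts, the symmetric orthogonal matrices $X_0=I$ and $X_{(x,\alpha)}=2\Pi^x_\alpha-I$ give $\Gamma=0$.

Suppose that $\mathfrak M$ does not halt, that $X_0=I$, and that every $X_u$ is a symmetric contraction. We claim that

$$\Gamma(X)\ge\gamma_1:=(14|\mathcal L|+14)^{-2}.\tag{7}$$

The $E^x_\alpha$ are positive semidefinite contractions, so all terms of $\Gamma$ are nonnegative. We may assume $\Gamma<1$. The matrix $\Sigma_x=\sum_\alpha E^x_\alpha$ satisfies $\|\Sigma_x-I\|_2\le\sqrt\Gamma$. Let $F_x$ be the function $\min\{1,s^{-1/2}\}$ applied to $\Sigma_x$, so that $\|F_x-I\|_2\le\sqrt\Gamma$.

The matrices $F_xE^x_\alpha F_x$ sum to $\min\{\Sigma_x,I\}$. Adding the remainder $I-\min\{\Sigma_x,I\}$ to one of them gives a measurement with $\|M^x_\alpha-E^x_\alpha\|_2\le3\sqrt\Gamma$. Theorem 2 now gives $1/2\le\Gamma+6|\mathcal L|\sqrt\Gamma$, which implies (7).

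Next take $k=3|\mathcal U|$ matrices $U_{u,1},U_{u,2},U_{u,3}$, ordered so that the first is $U_{0,1}$. Define

$$\Psi(U)=\sum_{u,v}\Gamma_{uv}\tau(U_{u,1}U_{v,2})-\kappa\sum_u\tau(U_{u,1}U_{u,2}+U_{u,2}U_{u,3}+U_{u,3}U_{u,1}),$$

and let $\psi_0=k\kappa$. Each product involves two different variables, so $\Psi$ has the required form. Part 1 follows by setting all three copies equal to $X_u$.

For part 2, let $\sigma$ be the sum of $1-\tau(U_{0,1})$ and the $k$ terms $1-\tau(U_{u,j}U_{u,j+1})$, with $j$ taken cyclically. Contractions satisfy $\|U-U'^{\mathsf T}\|_2^2\le2(1-\tau(UU'))$. Hence consecutive members of the chain $U_{u,1},U_{u,2}^{\mathsf T},U_{u,3},U_{u,1}^{\mathsf T}$ are within $\sqrt{2\sigma}$ of each other, and $U_{0,1}$ is within $\sqrt{2\sigma}$ of $I$.

Let $X_0=I$, and for $u\neq0$ let $X_u$ be the symmetric part of $U_{u,1}$. Then $\|U_{u,1}-X_u\|_2\le\frac32\sqrt{2\sigma}$ and $\|U_{u,2}-X_u\|_2\le\frac52\sqrt{2\sigma}$. With $G=\sum|\Gamma_{uv}|$, the quantity in part 2 is therefore at least

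$$\gamma_1-6G\sqrt\sigma+\kappa\sigma\ge\gamma_1-9G^2/\kappa.$$

Take $\kappa=18G^2/\gamma_1$ and $\gamma_0=\gamma_1/2$. ∎

We now prove Proposition 2. Let $w_{ab}=(a-b)^2$. If $A$ is orthogonal, the numbers $\|A_{ab}\|_2^2$ sum to one along each row and each column, so

$$\Phi(A)=\tfrac12\sum_{a\ne b}w_{ab}\|A_{ab}\|_2^2.\tag{8}$$

For $a<b$, set $p_{ab}=1$ and $p_{ba}=2\psi_{ab}/w_{ab}$. Let $\pi_0=\frac14\sum_{a\ne b}w_{ab}p_{ab}^2$. For a small rational $\rho>0$, define

$$\lambda_{ab}=\rho\,w_{ab}p_{ab}\ \ (a\ne b),\qquad\lambda_{11}=\rho^2\kappa,\qquad\lambda_{aa}=0\ \ (a>1).$$

Given contractions $U_a$, put $Q_{ab}=(p_{ab}I-p_{ba}U_aU_b)/2$ for $a\ne b$. Expanding the squares gives

$$\tfrac12\sum_{a\ne b}w_{ab}\|Q_{ab}\|_2^2\le\pi_0-\Psi(U),\tag{9}$$

with equality if the $U_a$ are orthogonal.

**Halting case**: Take the $U_a$ from Lemma 1. The block matrix $\Omega$ with $\Omega_{aa}=0$ and $\Omega_{ab}=Q_{ab}U_b^{\mathsf T}=(p_{ab}U_b^{\mathsf T}-p_{ba}U_a)/2$ is skew-symmetric. Hence $A=\exp(\rho\Omega)\operatorname{diag}(U_1,\dots,U_k)$ is orthogonal. In operator norm, $A_{ab}=\rho Q_{ab}+O(\rho^2)$ for $a\ne b$, and $A_{11}=I+O(\rho^2)$. Using (8), (9) and $\sum_{a\ne b}w_{ab}p_{ab}\tau(Q_{ab})=2\pi_0-2\Psi(U)$, we obtain

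$$\Phi(A)=\rho^2(\pi_0+\psi_0)+O(\rho^3),\qquad\Lambda(A)=\rho^2(2\pi_0+2\psi_0+\kappa)+O(\rho^3).\tag{10}$$

**Non-halting case**: The function $\Phi-\Lambda$ is concave, and every contraction is a convex combination of orthogonal matrices. We may thus assume that $A$ is orthogonal. Write $U_a=A_{aa}$. For $a\ne b$, orthogonality gives

$$U_aU_a^{\mathsf T}=I-\sum_{j\ne a}A_{aj}A_{aj}^{\mathsf T},\qquad U_a^{\mathsf T}A_{ab}=-A_{ba}^{\mathsf T}U_b-\sum_{j\ne a,b}A_{ja}^{\mathsf T}A_{jb}.$$

All blocks are contractions. By (8) and the Cauchy-Schwarz inequality, the trace of a product containing two off-diagonal blocks is $O(\Phi(A))$. Consequently,

$$\tau(A_{ab})=\tau(U_aU_a^{\mathsf T}A_{ab})+O(\Phi(A))=-\langle A_{ba},U_bU_a\rangle+O(\Phi(A)).$$

Substituting this for one half of each off-diagonal term of $\Lambda$ yields

$$\Lambda(A)=\rho\sum_{a\ne b}w_{ab}\langle A_{ab},Q_{ab}\rangle+\rho^2\kappa\,\tau(U_1)+O(\rho\,\Phi(A)).$$

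We complete the square in each $A_{ab}$, and then apply (9) and Lemma 1, to get

$$\begin{aligned}\Phi(A)-\Lambda(A)&\ge-\tfrac{\rho^2}2\sum_{a\ne b}w_{ab}\|Q_{ab}\|_2^2-\rho^2\kappa\,\tau(U_1)-O(\rho^3)\\&\ge\rho^2(\gamma_0-\pi_0-\psi_0-\kappa)-O(\rho^3).\end{aligned}\tag{11}$$

Choose $\rho$ so that the error terms in (10) and (11) are at most $\gamma:=\rho^2\gamma_0/4$ in absolute value. The proposition then holds with $e=\rho^2(\pi_0+\psi_0)+\gamma$ and $\ell=\rho^2(2\pi_0+2\psi_0+\kappa)-\gamma$. ∎

## APPENDIX B
## PROOF OF PROPOSITION 3

Information is measured in nats throughout this appendix. Let $\mu_1=\sum_{a=1}^k a$ and $\mu_2=\sum_{a=1}^k a^2$.

*Alphabet*: Let $q\ge2$ be a power of two. Divide $\mathbb R$ into $q$ intervals of equal standard Gaussian probability, and let $[G]$ be the index of the interval containing a standard Gaussian $G$. Let $\xi(j)$ be $\mathbb E[G\mid[G]=j]$, rescaled so that $\xi([G])$ has unit variance. Then $\xi([G])$ has zero mean, and $\zeta^2:=\mathbb E(\xi([G])-G)^2\to0$ as $q\to\infty$.

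Set $\mathcal T=[1:q]^k$. To $T^n$ we associate the vector $\mathbf t\in\mathbb R^{kn}$ whose $a$-th block is $(\xi(T_{i,a}))_{i\le n}$, and to $B^n$ we associate $\mathbf b$ in the same way. In a uniform coupling, each of these vectors has orthonormal coordinates. With $\varphi(t,b)=\sum_{a,a'}\lambda_{aa'}\xi(b_a)\xi(t_{a'})$, we have

$$\bar\varphi:=\frac1n\sum_i\mathbb E\,\varphi(T_i,B_i)=\Lambda(\mathbb E[\mathbf b\mathbf t^{\mathsf T}]).$$

*Gaussian observations*: Obtain $\mathbf t_v$ by multiplying block $a$ of $\mathbf t$ by $\sqrt{va}$ and adding standard Gaussian noise. Obtain $\mathbf b_v$ in the same way, with independent noise. Let $F(v,v')=I(\mathbf t,\mathbf b;\mathbf t_v,\mathbf b_{v'})$. For a uniform coupling, $F(v,0)=F(0,v)=nf(v)$, where $f$ is a single-letter mutual information. It satisfies [17]

$$f(v)=\mu_1v/2-\mu_2v^2/4+O(v^3).\tag{12}$$

The constant is computable because $f'''$ is the expectation of a fixed polynomial in conditional moments of the bounded variable $\xi$. For $\theta>0$, define

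$$J=\frac2{n\theta^2}I(\mathbf t_\theta;\mathbf b_\theta)=\frac2{n\theta^2}\big(2nf(\theta)-F(\theta,\theta)\big).\tag{13}$$

**Halting case**: Take $A$ from Proposition 2 and set $n=d$. Let $\mathbf G$ be standard Gaussian in $\mathbb R^{kn}$. Quantize $\mathbf G$ and $A\mathbf G$ coordinatewise to obtain $T^n$ and $B^n$, which form a uniform coupling. The matrix $A'=\mathbb E[\mathbf b\mathbf t^{\mathsf T}]$ is a contraction, and

$$A'-A=\mathbb E[(\mathbf b-A\mathbf G)\mathbf t^{\mathsf T}]+A\,\mathbb E[\mathbf G(\mathbf t-\mathbf G)^{\mathsf T}].$$

By Bessel's inequality, each term has Frobenius norm at most $\zeta\sqrt{kn}$. We can therefore fix $q$, independently of $d$, so that $\Phi(A')\le e+\gamma/20$ and $\Lambda(A')\ge\ell-\gamma/20$.

Let $\Sigma$ be the covariance of $(\mathbf t,\mathbf b)$ after block $a$ of each vector is multiplied by $\sqrt a$. Its operator norm is at most $2k$, and

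$$\operatorname{tr}\Sigma=2n\mu_1,\qquad\operatorname{tr}\Sigma^2=n(4\mu_2-2\Phi(A')).$$

The Gaussian maximum entropy bound gives

$$F(\theta,\theta)\le\tfrac12\ln\det(I+\theta\Sigma)\le n\big(\theta\mu_1-\theta^2\mu_2+\tfrac12\theta^2\Phi(A')+O(\theta^3)\big).$$

By (12) and (13), this coupling satisfies

$$J\ge\mu_2-e-\gamma/20-O(\theta),\qquad\bar\varphi\ge\ell-\gamma/20.\tag{14}$$

**Non-halting case**: Let $P$ be any joint distribution of $(T^n,B^n)$, not necessarily a uniform coupling. Index the $2kn$ coordinates of $(\mathbf t,\mathbf b)$ by $u$. Set $\Delta_u=a$ on block $a$ of $\mathbf t$, and $\Delta_u=-a$ on block $a$ of $\mathbf b$. Let $\Sigma(P)$ be the covariance matrix of $(\mathbf t,\mathbf b)$, and define

$$\Theta(P)=\frac1{2n}\sum_{u,v}\Delta_u\Delta_v\Sigma_{uv}(P)^2.$$

Let $nD(P)$ be the sum of the divergences of the two marginals of $P$ from the uniform distribution.

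*Lemma 2:* If $\mathfrak M$ does not halt, then $\Theta(P)-\bar\varphi(P)\ge e-\ell+\gamma-O(D(P)^{1/4})$.

*Proof:* Apply Marton's inequality to each marginal and glue the resulting couplings. This gives, on the same probability space, a uniform coupling with vectors $\tilde{\mathbf t},\tilde{\mathbf b}$ such that

$$\chi^2:=\frac1n\,\mathbb E\big(|\mathbf t-\tilde{\mathbf t}|^2+|\mathbf b-\tilde{\mathbf b}|^2\big)=O(D(P)^{1/2}).$$

Here we used that $\xi$ is bounded. The matrix $\tilde A=\mathbb E[\tilde{\mathbf b}\tilde{\mathbf t}^{\mathsf T}]$ is a contraction, and $\bar\varphi(P)\le\Lambda(\tilde A)+O(\chi)$.

Regard the centered coordinates $x_u$ of $(\mathbf t,\mathbf b)$, and the coordinates $\tilde x_u$ of $(\tilde{\mathbf t},\tilde{\mathbf b})$, as vectors in $L^2$. Define the finite-rank operators

$$R=\sum_u\Delta_u\,x_u\otimes x_u,\qquad\tilde R=\sum_u\Delta_u\,\tilde x_u\otimes\tilde x_u.$$

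Their squared Hilbert-Schmidt norms are $2n\Theta(P)$ and $2n\Phi(\tilde A)$, respectively. The operator $\tilde R$ is a difference of two positive operators of norm at most $k$, so its operator norm is at most $k$. In trace norm,

$$\|R-\tilde R\|_1\le k\sum_u\|x_u-\tilde x_u\|\,(\|x_u\|+1)=O(n\chi).$$

It follows that

$$\|R\|_{\rm HS}^2\ge\|\tilde R\|_{\rm HS}^2+2\operatorname{tr}\big((R-\tilde R)\tilde R\big)\ge\|\tilde R\|_{\rm HS}^2-O(n\chi).$$

Thus $\Theta(P)\ge\Phi(\tilde A)-O(\chi)$. Applying Proposition 2 to $\tilde A$ completes the proof. ∎

Now fix a uniform coupling. For $s\in[-1,1]$, let $F_s=F((1+s)\theta,(1-s)\theta)$, and let $P_s$ be the posterior distribution of $(T^n,B^n)$ given the corresponding observations.

In parallel Gaussian channels with arbitrarily dependent inputs, the second derivative of the mutual information with respect to the signal-to-noise ratios of coordinates $u$ and $v$ is $-\frac12\mathbb E[\operatorname{Cov}(x_u,x_v\mid\text{output})^2]$ [16]. Hence $F_s''=-n\theta^2\,\mathbb E\,\Theta(P_s)$. Since $F_{\pm1}=nf(2\theta)$, integration gives the identity

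$$F(\theta,\theta)=nf(2\theta)+\frac{n\theta^2}2\int_{-1}^1(1-|s|)\,\mathbb E\,\Theta(P_s)\,ds.\tag{15}$$

We have $\mathbb E\,\bar\varphi(P_s)=\bar\varphi$. Since both marginals are uniform, we also have $\mathbb E\,D(P_s)\le2F_s/n\le2\theta\mu_1$. The weight $1-|s|$ integrates to one, and (12) gives $2f(\theta)-f(2\theta)=\mu_2\theta^2/2+O(\theta^3)$. Lemma 2, Jensen's inequality, (13) and (15) therefore yield

$$J+\bar\varphi\le\mu_2-e+\ell-\gamma+O(\theta^{1/4}).\tag{16}$$

Fix a rational $\theta>0$ for which the $O(\cdot)$ terms in (14) and (16) are at most $\gamma/20$.

**Finite rational parameters**: Pass each symbol's Gaussian observation through a finite quantizer to obtain $O_i'$ and $O_i''$. For every uniform coupling, the chain rule and data processing give

$$\begin{aligned}0\le I(\mathbf t_\theta;\mathbf b_\theta)-I(O'^n;O''^n)&\le I(T^n;\mathbf t_\theta|O'^n)+I(B^n;\mathbf b_\theta|O''^n)\\&=2n\big(f(\theta)-I(T_1;O_1')\big).\end{aligned}$$

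The last difference is computable, and tends to zero as the quantizer is refined. Moreover, $H(O^n)=nh_0-I(O'^n;O''^n)$, where $h_0=2H(O_1')$ is a computable constant.

Next round the transition probabilities to rational numbers. The old and new outputs can be coupled to be arbitrarily close. By Fano's inequality, $H(O^n)/n$ then changes by an arbitrarily small amount, uniformly over couplings and lengths. We can thus compute a rational channel $p_O$ for which

$$J^*:=\frac2{\theta^2}\Big(h_0-\frac1nH(O^n)\Big)$$

is always within $\gamma/20$ of $J$. Also round $\varphi$ to a rational function $\varphi^*$ within $\gamma/20$.

By (14), if $\mathfrak M$ halts, some uniform coupling has

$$J^*\ge\mu_2-e-3\gamma/20\quad\text{and}\quad\bar\varphi^*\ge\ell-3\gamma/20.$$

By (16), if $\mathfrak M$ does not halt, every uniform coupling has

$$J^*\le\mu_2-e-8\gamma/20\quad\text{or}\quad\bar\varphi^*\le\ell-8\gamma/20.$$

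Both quantities thus have a computable gap. Let $c$ be a decreasing rational affine function of $\varphi^*$ that maps its range and both of its thresholds into $[0,1]$. Convert entropies to bits, and choose rational $h,c_0,\delta$ within the two gaps. This proves the proposition. ∎

## APPENDIX C
## PROOF OF PROPOSITION 4

Let $E$ be the set of erased positions, and let $E^c$ be its complement. We drop the superscript $n$ from sequences. For any input, $H(E)\le nH_b(\eta)$. Also $\mathbb E|E|=n\epsilon\bar g/L\le n\eta$, where $\bar g=\frac1n\sum_i\mathbb E\,g_i$.

**Achievability**: For a channel with one relay, the rate $I(U;Y)-I(U;S)$ is achievable whenever $X$ is a function of $(U,S)$ with $H(X)<C_1$. Indeed, when GP encoding [2] succeeds, the input sequence is typical, and the source can send its index in the typical set over the link. This is a special case of [1, Proposition 3].

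Suppose that $\mathfrak M$ halts, and take the coupling of Proposition 3, of length $n$. We apply the preceding bound to blocks of $n$ channel uses. Given the state, draw $B$ from the coupling conditionally on $T$ alone, and draw $V_1,\dots,V_m$ uniformly and independently. Set

$$U=(T,V),\qquad X=(V\oplus K,\ O).$$

Then $H(X)\le nL+H(O)<nC_1$, $I(U;S)=n\nu$ and $\bar g\le c_0$.

Given $Z$, the sequence $\bar Y$ is uniform. It is also a function of $(U,Z)$. Therefore

$$I(U;Y)\ge H(\bar Y_{E^c}|E,Z_{E^c})\ge nL-H(E)-L\,\mathbb E|E|\ge n\big(L-H_b(\eta)-\epsilon c_0\big).$$

By (5), $C\ge m\nu-\epsilon(c_0+\delta/8)$.

**Converse**: We first show that $T$ cannot be cancelled. The construction (6) resembles the mergers of [19], which reveal a random point on a line.

*Lemma 3:* Let $F$ be a random subset of $[1:n]$ such that $(W,T,V,F)$ is independent of $Z$. Then

$$H(\bar Y_F|W,F,Z)\ge\frac m{m+2}\,H(T_F,V_F|W,F).$$

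*Proof:* Condition on $(W,F,Z)$ throughout, and restrict all sequences to $F$. Let $Y_j=V_j\oplus Z_jT$ and $\mathcal G_j=(B,Y_1,\dots,Y_{j-1})$. Complementing all the bits of $Z_j$ preserves the joint distribution, relabels the conditioning variable $Z$, leaves $\mathcal G_j$ unchanged, and turns $Y_j$ into $Y_j\oplus T$. Hence

$$2H(Y_j|\mathcal G_j)=H(Y_j|\mathcal G_j)+H(Y_j\oplus T|\mathcal G_j)\ge H(T|\mathcal G_j)\ge H(T|\bar Y).$$

Summing over $j$ gives $H(T|\bar Y)\le\frac2mH(\bar Y)$. The pairs $(T,V)$ and $(T,\bar Y)$ determine each other, so $H(T,V)\le(1+\frac2m)H(\bar Y)$. Finally, conditioning on $Z$ does not change $H(T_F,V_F|W,F)$. ∎

Suppose now that $\mathfrak M$ does not halt but $C>m\nu-\epsilon(c_0+\delta/4)$. By Fano's inequality, for large $n$ there is a code with

$$\frac1nI(W;Y)>m\nu-\epsilon(c_0+\delta/4),\qquad H(X)\le n(L+h+\epsilon).\tag{17}$$

We use it to construct a uniform coupling that contradicts Proposition 3.

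*The cost is small*: Since $Z$ is independent of $(W,T,V,E)$,

$$I(W;Y)\le H(E)+H(\bar Y_{E^c}|E,Z)-H(\bar Y_{E^c}|W,E,Z).$$

The second term is at most $n(L-\epsilon\bar g)$. By Lemma 3, the entropy subtracted is at least

$$H(T_{E^c}|W,E)-2n\nu/m\ \ge\ n\nu-H(E)-n\eta\nu-2n\nu/m.$$

Thus $I(W;Y)/n\le m\nu-\epsilon\bar g+r_m$. By (5) and (17),

$$\bar g\le c_0+\delta/2\le2.\tag{18}$$

In particular, $\bar c\le c_0+\delta/2$, and $\hat O$ is $(2/\beta)$-close to $O$.

*The sequence $B$ is nearly uniform, and $V$ is nearly a function of $(W,T)$*: We also have $I(W;Y)\le H(E)+I(W;\bar Y|Z)$ and $H(\bar Y|Z)\le H(B)+nm\nu$. Apply Lemma 3 with $F=[1:n]$, using $H(T,V|W)=n\nu+H(V|W,T)$ and $m/(m+2)\ge1/3$. This gives

$$I(W;Y)\le n(m\nu+r_m)-\big(n\nu-H(B)\big)-\tfrac13H(V|W,T).$$

By (5) and (17), it follows that

$$H(B)\ge n(\nu-2\epsilon),\qquad H(V|W,T)\le6\epsilon n.\tag{19}$$

Since $(K,N)$ is independent of $(W,T)$, we obtain

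$$I(T,V;K,N)\le I(V;K,N|W,T)\le6\epsilon n.\tag{20}$$

*The observation has small entropy*: The sequence $O$ is a function of $(T,V,N)$, and $X'=V\oplus K$. Hence, by (20),

$$H(X'|O)\ge H(K|T,V,N)\ge nL-6\epsilon n.$$

By Fano's inequality, $H(X)\ge H(X',O)-n\omega(2/\beta)$. Combining these bounds with (17) gives

$$H(O)\le n\big(h+7\epsilon+\omega(2/\beta)\big).\tag{21}$$

*Passage to a uniform coupling*: By (20), $I(T,B;N)\le6\epsilon n$. Apply Marton's inequality conditionally on $(T,B)$, followed by Jensen's inequality. We obtain a sequence $\tilde N$ that has the distribution of $N$, is independent of $(T,B)$, and is $2\sqrt\epsilon$-close to $N$.

By (19) and Marton's inequality, there is also a uniform sequence $\tilde B$ that is $\sqrt\epsilon$-close to $B$. We draw it from its conditional distribution given $B$, independently of everything else.

Then $(T,\tilde B)$ is a uniform coupling that is independent of $\tilde N$. Its observation is $\tilde O_i=(\tilde N_i'(T_i),\tilde N_i''(\tilde B_i))$, which is $3\sqrt\epsilon$-close to $O$. By (4), (18) and (21), this coupling has average cost at most $c_0+\delta/2+\sqrt\epsilon<c_0+\delta$, and

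$$H(\tilde O)\le n\big(h+7\epsilon+\omega(2/\beta)+\omega(3\sqrt\epsilon)\big)<n(h+\delta).$$

This contradicts part 2 of Proposition 3, and completes the proofs of Proposition 4 and Theorem 1. ∎
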